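\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{^{[1]}}
\newcommand{\two}{^{[2]}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The product endpoint estimate by iteration]
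{The endpoint estimate on products of stratified Lie groups by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global $L\log L$ estimate of Cowling, Lee, Li and Pipher for maximal operators, area functions, square functions and double Riesz transformations on a product of two stratified Lie groups. Only one-parameter estimates are used.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

It has been understood since the work of Jessen, Marcinkiewicz and Zygmund \cite{JMZ} that $L\log L$ takes over the role of $L^1$ in two-parameter harmonic analysis. For product singular integrals on $\R^m\times\R^n$, R.~Fefferman \cite{F} proved a weak type $L\log L$ estimate for functions supported in the unit cube.

Cowling, Lee, Li and Pipher \cite{CLLP} obtained a global estimate, on a product $\bG:=G_1\times G_2$ of stratified Lie groups. Their proof uses a covering lemma for rectangles, a good-$\lambda$ inequality, a Calder\'on reproducing formula, an atomic decomposition of $L\log L$ and Journ\'e's lemma. A similar route has since been taken for Schr\"odinger operators \cite{LLSY}. It is remarked in \cite{CLLP} that iterating one-parameter estimates gives the local result but does not appear to give the global one.

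We show that iteration does give the global result. Here is the notation needed to state it; Section~\ref{sec:prelim} has the details.

Let $\rho_i$ be the homogeneous norm on $G_i$. Let $\varphi^{[i]}$ and $\psi^{[i]}$ be functions on $G_i$, where $\varphi^{[i]}$ satisfies the decay condition \eqref{eq:decay} and $\psi^{[i]}$ satisfies the decay, smoothness and cancellation conditions \eqref{eq:decay}--\eqref{eq:cancel}. For $\bt=(t_1,t_2)$ in $\bT:=\R_+\times\R_+$, put $\varphi_\bt:=\varphi\one_{t_1}\otimes\varphi\two_{t_2}$ and $\psi_\bt:=\psi\one_{t_1}\otimes\psi\two_{t_2}$. For $\bg=(g_1,g_2)\in\bG$ and $\eta\geq0$, put
\[
P(\bg,\eta\bt):=\{\bh\in\bG: \rho_i(g_i^{-1}h_i)\leq\eta t_i \text{ for } i=1,2\}.
\]
The maximal function (radial if $\eta=0$, nontangential otherwise) is
\[
\cM_{\varphi,\eta}f(\bg):=\sup\{|f*\varphi_\bt(\bh)| : \bt\in\bT,\ \bh\in P(\bg,\eta\bt)\}.
\]
The area function, for $\eta>0$, and the square function are
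\begin{align*}
\cS_{\psi,\eta}f(\bg)&:=\biggl(\int_\bT\frac{1}{|P(\bg,\eta\bt)|}\int_{P(\bg,\eta\bt)}|f*\psi_\bt(\bh)|^2\dd\bh\,\frac{\mathrm{d}t_1\dd t_2}{t_1t_2}\biggr)^{1/2},\\
\cS_{\psi,0}f(\bg)&:=\biggl(\int_\bT|f*\psi_\bt(\bg)|^2\,\frac{\mathrm{d}t_1\dd t_2}{t_1t_2}\biggr)^{1/2}.
\end{align*}
A double Riesz transformation is a tensor product $\cR\one_{j_1}\otimes\cR\two_{j_2}$ of Riesz transformations on the factors. Finally, $L\log L(\bG)$ is the space of measurable $f$ for which
\[
F_\Phi(f):=\int|f|\log(\ee+|f|)<\infty .
\]

\begin{theorem}[{\cite[Theorem 1.1]{CLLP}}]\label{thm:main}
Suppose that $\eta\geq0$ and that $\cT$ is $\cM_{\varphi,\eta}$, $\cS_{\psi,\eta}$ or $\cR\one_{j_1}\otimes\cR\two_{j_2}$. Then, for every $f\in L\log L(\bG)$,
\begin{equation}\label{eq:main}
|\{\bg\in\bG:|\cT f(\bg)|>\lambda\}|\lesssim F_\Phi(f/\lambda)\qquad\forall\lambda\in\R_+.
\end{equation}
\end{theorem}

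Each of these operators is controlled by a composition $T_1T_2$, in which $T_i$ acts in the $i$th variable, is of weak type $(1,1)$ and is bounded on $L^2$. The apparent obstacle to iteration is that $T_2f$ need not be integrable. But $T_1$ does not need it to be. The part of $T_2f$ above height $\lambda$ is in $L^1$, the remaining part is in $L^2$, and $T_1$ can deal with both. This is the whole argument.

The ingredients are classical. Cutting a function at height $\lambda$ is the first step in the proof of the Marcinkiewicz interpolation theorem \cite[Chapter I]{S70}. Fava \cite{Fa} and de Guzm\'an \cite{dG} proved global estimates for maximal operators by iteration, using $L^\infty$ bounds where we use $L^2$ bounds. Square functions were treated as Hilbert space valued singular integrals in \cite{BCP}, and this is a standard way to iterate them on product spaces; see \cite{FeS}. Closest to our subject, Sato \cite{Sa} proved the analogue of \eqref{eq:main} for multiparameter Marcinkiewicz integrals on $\R^n$, using vector-valued one-parameter estimates and a resonance theorem. Estimates of the same form are also known for compositions of singular integrals on $\R^n$ \cite{Hu,HLX}. We claim no novelty for the one-parameter results, and Proposition~\ref{prop:comp} may well be folklore; our contribution is the observation that together they prove Theorem~\ref{thm:main}.

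We do not recover the atomic decomposition of \cite{CLLP}. Nor do we treat general operators of Journ\'e's class, which are mentioned in \cite{CLLP} but are not part of Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:comp} contains the estimate for compositions. In Section~\ref{sec:area} we verify the one-parameter bounds for the area and square functions, and in Section~\ref{sec:proof} we deduce the theorem.

The constants implicit in $\lesssim$ may depend on the groups, on $\eta$ and on the constants in \eqref{eq:decay} and \eqref{eq:smooth}, but never on $f$ or $\lambda$. The symbol $|\cdot|$ denotes both the measure of a set and the norm in a Hilbert space, and $\cH$ and $\cK$ are separable Hilbert spaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stratified groups}
Let $G$ be a stratified Lie group with identity $o$, dilations $\delta_t$ and homogeneous dimension $\nu$; see \cite{FoS}. We agree that $\delta_0g=o$. As in \cite{CLLP}, we fix a homogeneous norm $\rho$ such that
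\[
\rho(g^{-1})=\rho(g),\qquad\rho(gh)\leq\rho(g)+\rho(h),\qquad\rho(\delta_tg)=t\rho(g).
\]
Haar measure is invariant under inversion and under left and right translations. The ball $B=B(g,r):=\{h:\rho(g^{-1}h)<r\}$ has measure $r^\nu|B(o,1)|$, and $\kappa B$ means $B(g,\kappa r)$. We write $\zeta_t:=t^{-\nu}\zeta\circ\delta_{1/t}$ and $f*\zeta(g):=\int_Gf(h)\zeta(h^{-1}g)\dd h$.

Fix $\eps\in(0,1]$. The decay, smoothness and cancellation conditions on a measurable function $\zeta$ are
\begin{gather}
|\zeta(g)|\lesssim(1+\rho(g))^{-\nu-\eps},\label{eq:decay}\\
|\zeta(hg)-\zeta(g)|\lesssim\rho(h)^\eps(1+\rho(g))^{-\nu-2\eps}\qquad\text{when }2\rho(h)\leq1+\rho(g),\label{eq:smooth}\\
\int_G\zeta(g)\dd g=0.\label{eq:cancel}
\end{gather}
The smoothness condition in \cite[(2.1)]{CLLP} is written without the customary restriction on $h$, and it implies \eqref{eq:smooth}. Thus we assume no more than is assumed there.

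If $\rho(w)\leq\eta t$, then $t+\rho(g)\leq(1+\eta)(t+\rho(gw))$. For such $w$, rescaling \eqref{eq:decay} and \eqref{eq:smooth} therefore gives, respectively,
\begin{gather}
|\zeta_t(gw)|\lesssim\frac{t^\eps}{(t+\rho(g))^{\nu+\eps}},\label{eq:decay-t}\\
|\zeta_t(hgw)-\zeta_t(gw)|\lesssim\frac{t^\eps\rho(h)^\eps}{(t+\rho(g))^{\nu+2\eps}}\qquad\text{when }2(1+\eta)\rho(h)\leq\rho(g).\label{eq:smooth-t}
\end{gather}

\subsection{Admissible operators}\label{ssec:adm}
Let $X$ be a $\sigma$-finite measure space. We call a map $T\colon L^2(X;\cH)\to L^2(X;\cK)$ \emph{admissible}, with constant $A$, if it is subadditive, bounded on $L^2$ and of weak type $(1,1)$. Precisely, we require that
\begin{equation}\label{eq:adm}
|T(f+f')|\leq|Tf|+|Tf'|\ \text{ a.e.},\qquad
\norm{Tf}_2^2\leq A\norm{f}_2^2,\qquad
|\{|Tf|>\lambda\}|\leq\frac{A}{\lambda}\norm{f}_1
\end{equation}
for all $f,f'\in L^2(X;\cH)$ and all $\lambda\in\R_+$.

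We quote two classical one-parameter theorems, in both of which $X=G$ and $\cH=\cK=\C$.
\begin{enumerate}
\item The Hardy--Littlewood maximal operator, $Mf(g):=\sup_{r>0}|B(g,r)|^{-1}\int_{B(g,r)}|f|$, is admissible \cite[Chapter III]{CW}.
\item Let $X_1,\dots,X_d$ be a basis of left-invariant horizontal vector fields and let $\mathcal{L}:=-\sum_jX_j^2$. The Riesz transformations $\cR_j:=X_j\mathcal{L}^{-1/2}$ are admissible \cite{A}. In fact one may take $A=4$, by \cite[Proposition 2.1 and Theorem 3.1]{MWZ}.
\end{enumerate}

\subsection{The Calder\'on--Zygmund decomposition}
We recall the textbook construction, to make it plain that it applies to vector-valued functions.

\begin{lemma}\label{lem:CZ}
Let $f\in L^1(G;\cH)$ and $\lambda\in\R_+$. Then $f=f_0+\sum_jb_j$, where each $b_j$ has integral $0$ and vanishes off a ball $B_j$, and
\[
\norm{f_0}_2^2\lesssim\lambda\norm{f}_1,\qquad\sum_j\norm{b_j}_1\leq2\norm{f}_1,\qquad\sum_j|B_j|\lesssim\norm{f}_1/\lambda.
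\]
\end{lemma}

\begin{proof}
Every point of $E:=\{M|f|>\lambda\}$ is the centre of a ball $D$ such that the mean of $|f|$ exceeds $\lambda$ on $D$ but not on $5D$, and $|D|\leq\norm{f}_1/\lambda$. Vitali's lemma selects disjoint balls $D_j$ of this kind such that the balls $B_j:=5D_j$ cover $E$. Then $\sum_j|B_j|\leq5^\nu\norm{f}_1/\lambda$. Put
\[
Q_j:=B_j\setminus\bigcup_{k<j}B_k,\qquad b_j:=f\chi_{Q_j}-\frac{\chi_{D_j}}{|D_j|}\int_{Q_j}f,\qquad f_0:=f-\sum_jb_j.
\]
Clearly $\sum_j\norm{b_j}_1\leq2\norm{f}_1$ and $\norm{f_0}_1\leq\norm{f}_1$. Since $|f|\leq\lambda$ almost everywhere off $E$, we also have $\norm{f_0}_\infty\leq5^\nu\lambda$.
\end{proof}

\subsection{Products}\label{ssec:prod}
An index $i$ or $[i]$ marks an object attached to $G_i$. If $T$ is $M$, or an admissible linear operator on $G_i$, then $T^{[i]}$ denotes $T$ acting in the $i$th variable of a function on $\bG$. The result is measurable on $\bG$: in the linear case $T^{[i]}$ is the tensor product of $T$ and the identity, and for $M$ it suffices to use rational radii. Applying \eqref{eq:adm} with the other variable fixed, and then integrating in that variable, shows that $T^{[i]}$ is admissible on $\bG$ with the same constant.

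\section{The composition of two admissible operators}\label{sec:comp}

The next result is the only step in which two operators interact. It involves no geometry.

\begin{proposition}\label{prop:comp}
Let $T_1$ and $T_2$ be admissible on $X$ with constants $A_1$ and $A_2$, and suppose that $T_2$ maps $L^2(X;\cH)$ into the domain of $T_1$. Then, for all $f\in L^2(X;\cH)$,
\[
|\{|T_1T_2f|>\lambda\}|\leq64A_1A_2\,F_\Phi(f/\lambda)\qquad\forall\lambda\in\R_+.
\]
\end{proposition}

\begin{proof}
Put $\Theta(s):=\min\{s,s^2\}$. Let $T$ be admissible with constant $A$, and split $f$ into its restrictions to $\{|f|>\lambda\}$ and $\{|f|\leq\lambda\}$. The weak type bound for the first piece and Chebyshev's inequality for the second give
\begin{equation}\label{eq:theta}
|\{|Tf|>\lambda\}|\leq\frac{2A}{\lambda}\int_{\{|f|>\lambda\}}|f|+\frac{4A}{\lambda^2}\int_{\{|f|\leq\lambda\}}|f|^2\leq4A\int_X\Theta(|f|/\lambda).
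\end{equation}
We apply \eqref{eq:theta} to $T_1$, then the layer cake formula, and then \eqref{eq:theta} to $T_2$:
\begin{align*}
|\{|T_1T_2f|>\lambda\}|
&\leq4A_1\int_X\Theta(|T_2f|/\lambda)
=4A_1\int_0^\infty\Theta'(s)\,|\{|T_2f|>s\lambda\}|\dd s\\
&\leq16A_1A_2\int_X\int_0^\infty\Theta'(s)\,\Theta\Bigl(\frac{|f(x)|}{s\lambda}\Bigr)\dd s\dd x.
\end{align*}
With $u:=|f(x)|/\lambda$, the inner integral is at most
\[
\int_0^12s\,\frac{u}{s}\dd s+\int_1^\infty\min\Bigl\{\frac us,\frac{u^2}{s^2}\Bigr\}\dd s
\leq2u+u(1+\log^+u)\leq4u\log(\ee+u).\qedhere
\]
\end{proof}

\section{The one-parameter area function}\label{sec:area}

We work on a single group $G$, with $\eta\geq0$ and $\psi$ satisfying \eqref{eq:decay}--\eqref{eq:cancel}. Give $\Omega:=B(o,1)\times\R_+$ the measure $|B(o,1)|^{-1}\dd z\dd t/t$. For $f\colon G\to\cH$, define
\[
\cA f(g)(z,t):=f*\psi_t(g\,\delta_{\eta t}z)\qquad\forall g\in G\quad\forall(z,t)\in\Omega.
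\]
The norm $|\cA f(g)|$ in $L^2(\Omega;\cH)$ is the area function of $f$ if $\eta>0$, and the square function if $\eta=0$. The following result is standard. We prove it because our hypotheses on $\psi$ are weaker than those in many references.

\begin{proposition}\label{prop:area}
The operator $\cA$ is admissible from $L^2(G;\cH)$ to $L^2(G;L^2(\Omega;\cH))$.
\end{proposition}

\begin{proof}
The operator is linear, so only the two bounds need proof.

\emph{The $L^2$ bound.} We use the almost orthogonality argument of Cotlar and Stein. Put $V_tf:=f*\psi_t$. By right invariance of the measure, $\norm{\cA f}_2^2=\int_0^\infty\norm{V_tf}_2^2\dd t/t$.

Observe that $\int_G|\psi(hg)-\psi(g)|\dd g\lesssim\rho(h)^{\eps/2}$. This follows from \eqref{eq:smooth} if $\rho(h)\leq1/2$, and from the integrability of $\psi$ otherwise. By \eqref{eq:cancel}, $V_tV_s^*$ is convolution on the right with the function
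\[
g\mapsto\int_G\overline{\psi_s(h)}\,\bigl(\psi_t(hg)-\psi_t(g)\bigr)\dd h,
\]
whose $L^1$ norm is therefore at most a multiple of
\[
\int_G|\psi_s(h)|\,(\rho(h)/t)^{\eps/2}\dd h\lesssim(s/t)^{\eps/2}.
\]
Taking adjoints as well, we see that $\norm{V_tV_s^*}\lesssim\min\{s/t,t/s\}^{\eps/2}$. Hence, for every square integrable, compactly supported map $t\mapsto k_t$ from $\R_+$ to $L^2(G;\cH)$,
\[
\Bigl\lVert\int_0^\infty V_t^*k_t\,\frac{\mathrm{d}t}{t}\Bigr\rVert_2^2
\lesssim\iint\min\Bigl\{\frac st,\frac ts\Bigr\}^{\eps/2}\norm{k_s}_2\norm{k_t}_2\,\frac{\mathrm{d}s}{s}\frac{\mathrm{d}t}{t}
\lesssim\int_0^\infty\norm{k_t}_2^2\,\frac{\mathrm{d}t}{t},
\]
by the Cauchy--Schwarz inequality. By duality, $\norm{\cA f}_2\lesssim\norm{f}_2$.

\emph{The weak type bound.} Put $\kappa:=2(1+\eta)$. Suppose that $b$ has integral $0$ and vanishes off $B=B(c,r)$. If $\rho(g)\geq\kappa r$ and $\rho(w)\leq\eta t$, then \eqref{eq:smooth-t} gives
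\[
|b*\psi_t(cgw)|=\biggl|\int_{B(o,r)}b(ch)\bigl(\psi_t(h^{-1}gw)-\psi_t(gw)\bigr)\dd h\biggr|
\lesssim\frac{t^\eps r^\eps\norm{b}_1}{(t+\rho(g))^{\nu+2\eps}}.
\]
Taking $w=\delta_{\eta t}z$ and then the norm in $L^2(\Omega)$, we obtain $|\cA b(cg)|\lesssim r^\eps\rho(g)^{-\nu-\eps}\norm{b}_1$. Therefore
\[
\int_{G\setminus\kappa B}|\cA b|\lesssim\norm{b}_1.
\]
Now decompose $f\in L^1(G;\cH)$ as in Lemma~\ref{lem:CZ}. The series converges in $L^1$ and each $\psi_t$ is bounded, so $|\cA f|\leq|\cA f_0|+\sum_j|\cA b_j|$ pointwise. Consequently
\[
|\{|\cA f|>\lambda\}|\leq\frac{4}{\lambda^2}\norm{\cA f_0}_2^2+\sum_j|\kappa B_j|+\frac2\lambda\sum_j\int_{G\setminus\kappa B_j}|\cA b_j|\lesssim\frac{\norm{f}_1}{\lambda}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first take $f\in L^2(\bG)$, and show in each case that $|\cT f|\leq|T_1T_2f|$ almost everywhere, with $T_1$ and $T_2$ admissible on $\bG$. Proposition~\ref{prop:comp} then gives \eqref{eq:main} for such $f$. The general case is treated in Section~\ref{ssec:limit}.

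\subsection{Maximal operators}
On a single group, let $\rho(w)\leq\eta t$. By \eqref{eq:decay-t} and a decomposition into dyadic annuli centred at $g$,
\[
\int_G|u(y)|\,|\varphi_t(y^{-1}gw)|\dd y\lesssim\sum_{k\geq0}\frac{2^{-k\eps}}{(2^kt)^\nu}\int_{B(g,2^kt)}|u|\lesssim Mu(g).
\]
Using this in the second variable and then in the first, we get $\cM_{\varphi,\eta}f\leq CM\one M\two f$ for a constant $C$. The operators $CM\one$ and $M\two$ are admissible by Sections~\ref{ssec:adm} and~\ref{ssec:prod}.

\subsection{Area functions and square functions}
Let $\cA\two$ be the operator of Section~\ref{sec:area} built from $\psi\two$, with $\cH=\C$. Let $\cA\one$ be the one built from $\psi\one$, with $\cH=L^2(\Omega_2)$. Both are admissible on $\bG$, by Proposition~\ref{prop:area} and Section~\ref{ssec:prod}. Since $f$ and $\psi_\bt$ are in $L^2(\bG)$, Fubini's theorem shows that, almost everywhere,
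\[
\cA\one\cA\two f(\bg)(z_1,t_1)(z_2,t_2)=f*\psi_\bt(g_1\delta_{\eta t_1}z_1,\,g_2\delta_{\eta t_2}z_2).
\]
Take the norm in $L^2(\Omega_1\times\Omega_2)$. If $\eta>0$, the substitution $h_i=g_i\delta_{\eta t_i}z_i$ turns the mean over $(z_1,z_2)$ into the mean over $P(\bg,\eta\bt)$. If $\eta=0$, there is no dependence on $(z_1,z_2)$. In both cases $\cS_{\psi,\eta}f=|\cA\one\cA\two f|$.

\subsection{Double Riesz transformations}
On $L^2(\bG)$, the operator $\cR\one_{j_1}\otimes\cR\two_{j_2}$ is the composition $\cR\one_{j_1}\cR\two_{j_2}$, whose factors are admissible by Sections~\ref{ssec:adm} and~\ref{ssec:prod}. Since we may take $A_1=A_2=4$, the estimate \eqref{eq:main} holds in this case with constant $2^{10}$, whatever the groups.

\subsection{Passage to general functions}\label{ssec:limit}
Let $f\in L\log L(\bG)$ and put $f_N:=f\chi_{\{|f|\leq N\}}$. Then $f_N\in L^2(\bG)$, $|f_N|\leq|f|$ and $f_N\to f$ in $L^1(\bG)$.

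The kernels $\varphi_\bt$ and $\psi_\bt$ are bounded, so their convolutions with $f_N$ converge pointwise to their convolutions with $f$. Hence
\begin{equation}\label{eq:liminf}
|\cT f|\leq\liminf_{N\to\infty}|\cT f_N|
\end{equation}
for $\cT=\cM_{\varphi,\eta}$ and, by Fatou's lemma, for $\cT=\cS_{\psi,\eta}$.

Now let $\cT$ be a double Riesz transformation. By dominated convergence, $F_\Phi((f_N-f_{N'})/\lambda)\to0$ as $N,N'\to\infty$, for each $\lambda$. The case already proved shows that $(\cT f_N)$ is Cauchy in measure. Its limit is $\cT f$, this being the usual extension of $\cT$ from $L^2\cap L\log L$ by density. Thus \eqref{eq:liminf} holds almost everywhere once we pass to a subsequence.

In every case, \eqref{eq:liminf} and Fatou's lemma give
\[
|\{|\cT f|>\lambda\}|\leq\liminf_{N\to\infty}|\{|\cT f_N|>\lambda\}|\lesssim F_\Phi(f/\lambda),
\]
and Theorem~\ref{thm:main} is proved. \qed

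\end{document}
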